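\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Aff}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\sI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wX}{\mathsf X}
\newcommand{\wY}{\mathsf Y}
\newcommand{\Tbar}{\overline T}
\newcommand{\Span}[1]{\langle#1\rangle}
\newcommand{\cj}[2]{{}^{#1}#2}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{pf}{\paragraph{Proof}}{\hfill Q.E.D.\par\medskip}
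\newcommand{\step}[1]{\paragraph{\sc Step #1}}
\numberwithin{equation}{section}

\begin{document}
\title{Diptychs and polyptychs on arbitrary tents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brown and Reid join two toric smoothings of a cycle of four affine toric
surfaces, two of them planes, into one irreducible variety. We determine
when a finite set of toric smoothings of an arbitrary cycle lies in a
deformation with irreducible base. The criterion is Hurwitz equivalence
of explicit words in $\SL(2,\Z)$. It always holds for cycles of length
four, and can fail for every greater length. We also determine when the
deformation can be taken to be a graded affine variety.
\end{abstract}

The diptych varieties of Brown and Reid \cite{BR1} are affine 6-folds
containing two prescribed toric 4-folds, the \emph{panels}, that meet in a
reducible surface, the \emph{tent}. Their existence theorem concerns a
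special configuration: the tent has four sides, its two ends are planes,
and there is one panel for each end. We remove these restrictions, and
call the resulting families \emph{polyptychs}. With four sides, any
finite set of panels fits together, whatever the sides. With more sides
there is an obstruction, which we compute. In general a polyptych has a
larger base than a diptych variety and is a formal family; the example of
\ref{ss!ex} shows that one can insist neither on the smaller base nor on
a graded affine variety.

\tableofcontents

\section{Introduction}

We state the results, then run through one example. We work over $\C$.

\subsection{Main results and plan of the paper}

A \emph{tent} $T$ is a cycle of $n\ge4$ affine toric surfaces, its
\emph{sides}, each glued to the next along a toric \emph{axis}. A side may
be a plane or any cyclic quotient singularity. Let $|T|$ be the union of
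the monomial cones. Write $e_1,\dots,e_N$ for their minimal generators in
cyclic order, $x_1,\dots,x_N$ for the corresponding coordinates, and
$I\subset\Z/N$ for the $n$ indices of the axes. For $i\notin I$ we have
$e_{i-1}+e_{i+1}=c_ie_i$ with $c_i\ge2$. These generators and relations
define, modulo torsion, a lattice $\M$ of rank $n$. It is the character
lattice of a torus $\T$ acting on $T$.

A \emph{panel} is given by a complete fan $\Phi$ in $\Z^2$ whose cones are
identified, in anticlockwise order, with those of $|T|$. If $v_i$ is the
image of $e_i$, its \emph{tags} are defined by $v_{i-1}+v_{i+1}=a_iv_i$.
The panel is a toric $n$-fold $V_\Phi$ with big torus $\T$, flat over a
toric base $\Spec\C[P_\Phi]$ with central fibre $T$ (see \ref{ss!pan}).
The varieties $V_{AB}$ and $V_{LM}$ of \cite{BR1} are of this form, with
base $\Aff^2$.

A \emph{deformation} of $T$ over a complete local Noetherian ring
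$(R,\fm)$ with $R/\fm=\C$ is a compatible system of flat deformations over
the $R/\fm^k$. It \emph{contains} $\Phi$ if its pullback by some local
homomorphism $R\to\C[[P_\Phi]]$ is isomorphic, as a deformation of $T$, to
the completion of $V_\Phi$. A \emph{polyptych} for
$\Phi_1,\dots,\Phi_k$ is a $\T$-equivariant deformation over $\C[[P]]$,
where $P$ is the monoid of lattice points of a strictly convex rational
polyhedral cone, each $P_{\Phi_j}$ is a face of $P$, and the restriction to
the corresponding stratum is the completion of $V_{\Phi_j}$.

\begin{theorem}\label{th!main}
\begin{enumerate}
\item[(1)] On a tent with four sides, every finite set of panels extends
to a polyptych.
\item[(2)] For each $n\ge5$ there is a tent with $n$ sides having two
panels that are not both contained in any deformation over a domain.
\end{enumerate}
\end{theorem}

Both parts come from a general criterion. A \emph{bound} for a set of
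panels is a sequence of integers $m=(m_i)$ with $m_i=c_i$ for $i\notin I$,
and $m_i\ge a_i$ for each of the panels. Let $Y_\Phi$ be the smooth toric
surface with rays $v_1,\dots,v_N$. Blow up $m_i-a_i$ general points on its
$i$th boundary curve, for each $i$. This gives a Looijenga pair
$Y_\Phi(m)$, that is, a smooth rational surface with an anticanonical
cycle $D=D_1+\dots+D_N$; here $D_i^2=-m_i$. Deformations of pairs always
respect the numbering of the $D_i$.

Let $\tau_v$ be the transvection $u\mapsto u+\det(v,u)v$. Normalise all
the fans to have the same $v_N,v_1$, and define
\[
W_\Phi(m)=\tau_{v_1}^{m_1-a_1}\tau_{v_2}^{m_2-a_2}\cdots
\tau_{v_N}^{m_N-a_N}.
\]
We view this as a \emph{word}, or sequence of $\sum(m_i-a_i)$ letters
$\tau_v$. \emph{Hurwitz equivalence} $\sim$ of words is generated by the
move $(g,h)\mapsto(ghg^{-1},g)$ on adjacent letters.

\begin{theorem}\label{th!crit}
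Let $\Phi_1,\dots,\Phi_k$ be panels of any tent, and fix a bound $m$ with
$m_i\ge2N$ for $i\in I$. The following are equivalent:
\begin{enumerate}
\item[(a)] the panels extend to a polyptych;
\item[(b)] some deformation over a domain contains them all;
\item[(c)] the pairs $Y_{\Phi_j}(m)$ are deformation equivalent;
\item[(d)] the words $W_{\Phi_j}(m)$ are Hurwitz equivalent.
\end{enumerate}
The implications (c) $\Leftrightarrow$ (d) $\Rightarrow$ (a) hold for
every bound.
\end{theorem}

Smaller bounds control the existence of algebraic families. When $n=4$,
choose two opposite sides as the \emph{top} and \emph{bottom ends}. Call
$(\Phi,\Phi')$ a \emph{diptych} if the two top axes give curves of
negative square on the toric surface of the four-cone fan $\Phi$, and the
two bottom axes do the same for $\Phi'$.

\begin{theorem}\label{th!aff}
\begin{enumerate}
\item[(1)] Let $w\colon\M\to\Z$ be a linear form that is positive on the
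$e_i$ and on each $P_{\Phi_j}\setminus0$. For $i\in I$ let $m_i$ be the
largest integer with $m_iw(e_i)<w(e_{i-1})+w(e_{i+1})$. The panels are
contained, compatibly with $w$, in a graded deformation over a positively
graded domain if and only if the $W_{\Phi_j}(m)$ are Hurwitz equivalent.
There is then a polyptych that is the completion of a flat family
$V\to\Spec\C[P]$, with $V$ a normal affine variety.

\item[(2)] Let $(\Phi,\Phi')$ be a diptych on a tent with four arbitrary
sides, and set $m_i=\max(a_i,a'_i)$. There is a $\T$-equivariant flat
family
\[
V\to\Spec\C[P_\Phi]\times\Spec\C[P_{\Phi'}]
\]
restricting to $V_\Phi$ and $V_{\Phi'}$ over the two factors if and only if
$W_\Phi(m)\sim W_{\Phi'}(m)$. One can then take $V$ to be a normal affine
$6$-fold. The condition holds whenever one end is a plane.
\end{enumerate}
\end{theorem}

When both ends are planes, part (2) is the statement of \cite{BR1},
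Theorem~1.1, leaving aside the complete intersections with $r=s=1$. In
their notation, Brown and Reid prove it in \cite{BR1} for $d,e\ge2$,
$de>4$, and in \cite{BR2} for $de\le4$.

Section~\ref{s!tor} relates panels, pairs and words.
Section~\ref{s!cl} deduces Theorem~\ref{th!main} from the criterion, using
a descent for part~(1). Section~\ref{s!con} extracts polyptychs from the
mirror family of Gross, Hacking and Keel. Section~\ref{s!nec} proves the
converse by compactifying an arbitrary deformation of $T$.
Section~\ref{s!aff} proves Theorem~\ref{th!aff}.

\subsection{Worked example}\label{ss!ex}

Take $N=13$, $I=\{1,3,10,12\}$, and the two fans with tags
\[
\Phi:(\mathbf0,2,\mathbf1,2^6,\mathbf2,2,\mathbf1,7),\qquad
\Phi':(\mathbf1,2,\mathbf2,2^6,\mathbf1,2,\mathbf0,7).
\]
The axes are in bold, and $2^6$ means six 2s. The axes of $\Phi$ are
$(1,0)$, $(-1,2)$, $(-1,-5)$, $(-1,-7)$, and $\Phi'$ is its mirror image.
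This is a diptych whose ends are both $A_1$ singularities. The two words
for the smallest bound are, up to a Hurwitz move, the factorisations
\[
\tau_{(1,0)}\tau_{(-1,2)}=\begin{pmatrix}-1&0\\-4&-1\end{pmatrix}
=\tau_{(1,7)}\tau_{(1,5)}
\]
(compare Auroux \cite{Au}). The letters on the left fix $(1,0)$ modulo~2,
and those on the right do not. So the words are inequivalent, and there is
no 6-fold as in Theorem~\ref{th!aff}(2).

The same argument applies if we raise the bound only at the bottom axes,
or, by symmetry, only at the top. If we raise it by 1 at one axis of each
end, then $D$ blows down to one of the cycles $(2^8,3)$, $(2^{10},5)$,
$(2^{12},7)$. Thus $D$ is negative definite whenever the words are
equivalent. On the other hand, the bound of Theorem~\ref{th!aff}(1) has
$(\sum w(e_i)D_i)^2>0$. Hence no positively graded family over a domain
contains both panels.

They nevertheless extend to a polyptych. The descent of \ref{ss!des} uses
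operation~(B) once, and shows that the words become equivalent for
$m=(\mathbf2,2,\mathbf3,2^6,\mathbf3,2,\mathbf2,7)$.

\section{Toric smoothings of tents and their words}\label{s!tor}

\subsection{The panel of a fan}\label{ss!pan}

Let $\varphi\colon\M\to\Z^2$ take $e_i$ to $v_i$. Its kernel
$\Lambda_\Phi$ is generated by
\[
\kappa_i=e_{i-1}+e_{i+1}-a_ie_i\qquad(i\in I).
\]
It is the group of numerical classes of curves on the toric surface of
$\Phi$, with $\kappa_i$ the $i$th boundary curve. Define $P_\Phi$ to be
the set of lattice points in the cone spanned by the $\kappa_i$, that is,
in the Mori cone.

The map $\varphi$ identifies $|T|\subset\M_\R$ with $\R^2$, and its inverse
is piecewise linear, bending by $\kappa_i$ along $v_i$. So for lattice
points $p,q\in|T|$ there are unique $r\in|T|$ and $\lambda\in P_\Phi$ with
$p+q=r+\lambda$. We define $V_\Phi$ to be the toric variety with monomial
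cone $|T|+\R_{\ge0}P_\Phi$. Its coordinate ring is free over $\C[P_\Phi]$
on the monomials $x^p$ of $T$, with
\begin{equation}\label{eq!tor}
x^px^q=z^\lambda x^r.
\end{equation}

If a second panel $\Phi'$ has tags $a_i'=a_i+d_i$, induction on $j$ gives
\begin{equation}\label{eq!shear}
v'_j=\tau_{v_1}^{d_1}\cdots\tau_{v_{j-1}}^{d_{j-1}}v_j,
\qquad\hbox{and so}\qquad
\tau_{v_1}^{d_1}\cdots\tau_{v_N}^{d_N}=1 .
\end{equation}

\subsection{Looijenga pairs and Hurwitz equivalence}\label{ss!pairs}

A \emph{toric model} of a pair $(Y,D)$ expresses it as a blowup of a toric
pair at smooth points of the boundary. A pair is \emph{generic} if it has
no $-2$-curve disjoint from $D$. We use three known results.
\begin{enumerate}
\item[(L1)] Every pair deforms to a generic pair, and the exceptional
classes of a toric model are carried by parallel transport to those of a
toric model of the generic pair (\cite{GHK2}, Section~4). Thus under
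condition (c), a single generic pair has toric models
$Y\to Y_{\Phi_j}$ for all $j$.
\item[(L2)] Any two toric models of a pair are related by blowups of nodes
of $D$ and elementary transformations (Hacking and Keating \cite{HK},
Proposition~3.27). An elementary transformation uses the ruling given by
opposite rays $v,-v$, and replaces one exceptional curve meeting $D_v$ by
the other component of its fibre, which meets $D_{-v}$.
\item[(L3)] Two pairs are deformation equivalent if there is a
diffeomorphism between them preserving each class $[D_i]$ (Friedman
\cite{Fr}, Theorem~5.14).
\end{enumerate}

Write $\cj gU$ for the word $U$ with every letter conjugated by $g$. A word
in the position of $g$ stands for its product. Repeated Hurwitz moves give
\begin{equation}\label{eq!hur}
UU'\sim\cj U{U'}\cdot U\sim U'\cdot\cj{U'^{-1}}U .
\end{equation}

\begin{prop}\label{p!cd}
For any bound $m$, the pairs $Y_\Phi(m)$ and $Y_{\Phi'}(m)$ are deformation
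equivalent if and only if $W_\Phi(m)\sim W_{\Phi'}(m)$.
\end{prop}

\begin{pf}
Suppose that the pairs are deformation equivalent, and apply (L1) and
(L2). Make all the blowups of nodes first; they do not change the words.
List the rays starting from $v_1$, and normalise each intermediate fan by
fixing its first and last vectors. This agrees with our normalisation of
$\Phi$ and $\Phi'$. After inverting it if necessary, an elementary
transformation has $v$ before $-v$ in the list. It raises the tag at $v$
by 1 and lowers that at $-v$ by 1. By \eqref{eq!shear} it replaces a
subword $\tau_vU$ by $\cj{\tau_v}U\cdot\tau_v$, which is a Hurwitz
equivalence.

For the converse, start from the moment map of $Y_\Phi$, a fibration in
real 2-tori that collapses the circle $v_i$ over the $i$th edge. Blowing
up a point of the $i$th boundary curve inserts a nodal fibre near this
edge, with vanishing cycle $v_i$ (Symington \cite{Sy}). Thus $Y_\Phi(m)$ is
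the union of two pieces. One is a neighbourhood of $D$, lying over a collar
of the polygon; it depends only on $m$ and on the framing $v_N,v_1$ at the
last corner. The other is a genus one Lefschetz fibration over a disc,
whose monodromy word in this framing is $W_\Phi(m)$.

A Hurwitz equivalence gives an isomorphism of the Lefschetz fibrations
that is the identity on the boundary of the base and on the reference
fibre. On the boundary torus bundle, it differs from the identification of
the collars by a bundle automorphism acting trivially on the homology of
the fibre. This is isotopic to a fibrewise translation, and so extends
over the collar by the local torus action. We obtain an orientation
preserving diffeomorphism that preserves each oriented $D_i$. Now apply
(L3).
\end{pf}

\section{Comparison of pairs of panels}\label{s!cl}

This section proves Theorem~\ref{th!main}, assuming
Theorem~\ref{th!crit}.

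\subsection{Four sides: a descent}\label{ss!des}

Let $n=4$, and for now number the axes $1,\dots,4$. By \eqref{eq!shear},
\[
\det(v'_1,v'_3)-\det(v_1,v_3)=d_2\det(v_1,v_2)\det(v_2,v_3),
\]
and the same holds after cyclic permutation. Hence $d_2,d_4$ have opposite
signs or both vanish, and likewise $d_1,d_3$. Condition (c) is unaffected
by rotating the numbering, so we assume $d_1,d_2\ge0\ge d_3,d_4$.

A \emph{block} is a word $\tau_v^d$ with $v$ primitive and $d\ge0$. It is
determined by its product, which is $\tau_u$ for the real vector
$u=\sqrt d\,v$. A \emph{relation} consists of four blocks such that the words
\[
\wX=\xi_1\xi_2\quad\hbox{and}\quad\wY=\eta_1\eta_2
\]
have the same product $\mu$. By \eqref{eq!shear}, our two panels give the
relation
\begin{equation}\label{eq!rel}
\xi_1=\tau_{v_1}^{d_1},\quad\xi_2=\tau_{v_2}^{d_2},\quad
\eta_2=\tau_{v_3}^{-d_3},\quad\eta_1=\tau_{v_4}^{-d_4}.
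\end{equation}
Two operations take relations to relations:
\begin{enumerate}
\item[(A)] replace $(\eta_1,\eta_2)$ by
$(\eta_2,\cj{\eta_2^{-1}}{\eta_1})$, or do the inverse;
\item[(B)] conjugate $\xi_1$ and $\eta_1$ by the matrix
$\nu=\eta_1^{-1}\xi_1=\eta_2\xi_2^{-1}$.
\end{enumerate}

\begin{lem}\label{l!des}
Every relation reduces by these operations to one with $\wX=\wY$. If
$\xi_1,\xi_2$ are nonempty blocks on a basis of $\Z^2$ then (A) suffices,
so that $\wX\sim\wY$.
\end{lem}

\begin{pf}
Write $\xi_i=\tau_{u_i}$, with signs chosen so that
$\det(u_1,u_2)=-\delta\le0$. We use induction on the integer
$\delta^2=2-\operatorname{tr}\mu$. If $\delta=0$ then $\wX$ and $\wY$ are
blocks with the same product, hence equal.

Let $\delta>0$. In the basis $u_1,u_2$ we have
\[
\mu=\begin{pmatrix}1-\delta^2&-\delta\\\delta&1\end{pmatrix}=-\rho^{-2},
\qquad\hbox{where}\quad\rho=\begin{pmatrix}0&-1\\1&\delta\end{pmatrix}.
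\]
Write $\eta_1=\tau_u$ with $u=su_1+tu_2$. The matrix
$\eta_2=\tau_u^{-1}\mu$ has trace
$2=\operatorname{tr}\mu-\det(u,\mu u)$, which says that
\begin{equation}\label{eq!conic}
s^2+t^2+\delta st=1.
\end{equation}
Thus $g=s+t\rho$ has determinant 1, commutes with $\mu$, and takes $u_1$ to
$u$. It follows that $\eta_i=\cj g{\xi_i}$ for $i=1,2$, and that (A)
replaces $g$ by $g\rho^{\pm1}$.

Modulo $\pm1$, the real matrices $s+t\rho$ of determinant 1 form a
connected one-dimensional group, in which the arc $s,t\ge0$ joins $1$ to
$\rho$. So by (A) we can arrange $s>0$, $t\ge0$. If $t=0$ then $\wX=\wY$.
Otherwise $0<\delta st<1$. Operation (B) replaces $u_1$ by
$\tau_u^{-1}u_1=u_1-t\delta u$, and hence $\delta$ by
$\delta(1-\delta st)<\delta$.

For the last assertion, let $\xi_i=\tau_{v_i}^{d_i}$ with $v_1,v_2$ a
basis, and let $u=\sqrt d\,(\alpha v_1+\beta v_2)$ with
$d,\alpha,\beta\in\Z$. Then $\delta st=d|\alpha\beta|$ is an integer, so
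the case $t>0$ does not occur.
\end{pf}

\subsection{Four sides: stable equivalence}

Operation (B) is not a Hurwitz equivalence. We show that it can be
imitated by Hurwitz moves once spare copies of the four blocks are
available.

\begin{prop}\label{p!four}
For any two panels of a tent with four sides, there is a bound $m$ with
$W_\Phi(m)\sim W_{\Phi'}(m)$.
\end{prop}

\begin{pf}
For any relation, let $\wX_i$ and $\wY_i$ be the conjugates of $\wX$ and
$\wY$ by $\xi_2^{-i}$, and set
\[
U(h,j)=\wY_0\cdots\wY_{j-1}\,\wX_j\cdots\wX_{h-1}\qquad(0\le j\le h).
\]
This word has product $\xi_1^h\xi_2^h$. For any word $U$ with product
$\xi_1^i\xi_2^i$, \eqref{eq!hur} gives
\begin{equation}\label{eq!wrap}
U\,\wX_i\ \sim\ \xi_1U\xi_2\ \sim\ \wX\cdot\cj{\xi_2^{-1}}U .
\end{equation}

\step1 \emph{There exist $h>j\ge0$ with $U(h,j)\sim U(h,j+1)$.}

This is clear if $\wX=\wY$, and is unaffected by (A). By
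Lemma~\ref{l!des}, it is enough to deduce it from the same assertion for
the relation obtained by (B), which we mark with a prime. Since
$\nu=\eta_2\xi_2^{-1}$,
\begin{align*}
\eta_2\,\wY_1&\sim\cj\nu{\eta_1}\cdot\eta_2\cdot\cj{\xi_2^{-1}}{\eta_2}
=\wY'\cdot\cj{\xi_2^{-1}}{\eta_2},\\
\eta_2\,\wX_1&\sim\cj\nu{\xi_1}\cdot\eta_2\cdot\xi_2
\sim\wX'\cdot\cj{\xi_2^{-1}}{\eta_2}.
\end{align*}
These equivalences and their conjugates by powers of $\xi_2$ move the block
$\eta_2$ of $\wY_0$ to the right-hand end of $U(h+1,j+1)$, giving
\[
U(h+1,j+1)\sim\eta_1\cdot U'(h,j)\cdot\cj{\xi_2^{-h}}{\eta_2}.
\]
The outer factors do not depend on $j$. Hence $U'(h,j)\sim U'(h,j+1)$
implies $U(h+1,j+1)\sim U(h+1,j+2)$.

\step2 \emph{Set $Z_l=\cj{\eta_1^{-l}}\wX$. If $i+j\le h$ then}
\begin{equation}\label{eq!exch}
U(h,i)\,\eta_2^j\eta_1^j\sim U(h,i+j)\,Z_1\cdots Z_j .
\end{equation}

First, since $\cj\mu{\eta_2}=\cj{\eta_1}{\eta_2}$,
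\[
\wX\,\eta_2\eta_1\sim\cj{\eta_1}{\eta_2}\cdot\wX\,\eta_1
\sim\cj{\eta_1}{\eta_2}\cdot\eta_1Z_1\sim\wY Z_1 .
\]
As $\wX$ and $\wY$ have the same product, it follows that
$\wX\,C\,\eta_2\eta_1\sim\wY\,C\,Z_1$ for any word $C$: move $C$ to the left
and back again. Now let $i<h$ and $C_0=\cj{\xi_2^{-1}}{U(h-1,i)}$. Then
$U(h,i)\sim\wX C_0$ by \eqref{eq!wrap}, while $U(h,i+1)=\wY C_0$. Taking
$C=C_0\eta_2^{j-1}$ gives
\[
U(h,i)\,\eta_2^j\eta_1^j\sim U(h,i+1)\,\eta_2^{j-1}Z_1\eta_1^{j-1}
\sim U(h,i+1)\,\eta_2^{j-1}\eta_1^{j-1}Z_j ,
\]
and \eqref{eq!exch} follows by induction on $j$.

\step3 Take $h,j$ from Step~1 for the relation \eqref{eq!rel}. By
\eqref{eq!exch},
\[
U(h,0)\,\eta_2^j\eta_1^j\sim U(h,1)\,\eta_2^j\eta_1^j .
\]
Set $m_i=a_i+hd_i$ for $i=1,2$ and $m_i=a_i-jd_i$ for $i=3,4$. By
\eqref{eq!wrap}, the left side is equivalent to
$\xi_1^h\xi_2^h\eta_2^j\eta_1^j=W_\Phi(m)$. The right side is equivalent to
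\[
\xi_1^{h-1}\,\wY\,\xi_2^{h-1}\eta_2^j\eta_1^j\sim
\xi_1^{h-1}\,(\cj{\xi_1}{\xi_2})^{h-1}\,(\cj{\eta_1}{\eta_2})^{j+1}\,
\eta_1^{j+1},
\]
which is $W_{\Phi'}(m)$ by \eqref{eq!shear}.
\end{pf}

Condition (c) persists on increasing $m$, by blowing up the common pair of
(L1). So it holds for any finite set of panels once $m$ is large. This
proves Theorem~\ref{th!main}(1).

\subsection{Five or more sides: a counterexample}\label{ss!five}

Again number only the axes. Let $\Phi$ have axes
\[
v_1=(1,0),\quad v_2=(1,3),\quad v_3=(-2,3),\quad v_4=(-7,9),
\]
and $v_{5+l}=(3l-2,-3)$ for $0\le l\le n-5$. Write $a,b,c$ for the
transvections of $v_1,v_2,v_5$, and $g=a^{-1}b$. Then $v_3=gv_2$ and
$v_4=-gv_1$, so that $a^{-1}b\,\tau_{v_3}^{-1}\tau_{v_4}=1$. Changing the
first four tags by $(-1,1,-1,1)$ therefore gives a second panel $\Phi'$ of
the same tent. Its axes are the same, except that $v'_2=(-2,3)$ and
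$v'_3=(-23,30)$. The next proposition proves Theorem~\ref{th!main}(2).

\begin{prop}
The words $W_\Phi(m)$ and $W_{\Phi'}(m)$ are inequivalent for every bound
$m$.
\end{prop}

\begin{pf}
We may increase $m$, so assume that $k_i=m_i-a_i\ge2$ at each axis.

The elements $a,b,c$ generate a free group of rank 3. Indeed,
$v_1+v_2+v_5=0$, so an element of order 3 in $\SL(2,\Q)$ permutes them
cyclically. Give the line through $sv_1+tv_2$ the coordinate $s/t$. The
element of order 3 permutes the three open arcs cut out by
$-1,\frac12,2$. Since $a$ is translation by 3, its nonzero powers send the
two bounded arcs into the third, and the ping-pong lemma applies.

Set $c=1$. This kills the letters at the $v_{5+l}=a^{-l}v_5$, which we
delete. It remains to distinguish the following words in the free group on
$a,b$:
\begin{align*}
W&=a^{k_1}\,b^{k_2}\,(\cj{a^{-1}}b)^{k_3}\,(\cj{a^{-1}b}a)^{k_4},\\
W'&=a^{k_1+1}\,(\cj{a^{-1}}b)^{k_2-1}\,(\cj{a^{-1}ba^{-1}}b)^{k_3+1}\,
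(\cj{a^{-1}b}a)^{k_4-1}.
\end{align*}
Their common product has the reduced form
\begin{equation}\label{eq!red}
a^{k_1}\;b^{k_2}\;a^{-1}\;b^{k_3+1}\;a^{k_4}\;b^{-1}\;a .
\end{equation}

Each word defines a map from a disc, with one hole for each letter, to the
figure eight. It reads \eqref{eq!red} along the outer boundary and a single
$a$ or $b$ around each hole. The inverse images of general points on the two
loops are disjoint cooriented curves, coloured $a$ and $b$. By
coorientation, the arc starting from $a^{-1}$ in \eqref{eq!red} ends at an
$a$ of the outer boundary, and similarly for $b^{-1}$. These two arcs are
disjoint, and the order of the letters in \eqref{eq!red} shows that
\[
\hbox{$a^{-1}$ is joined to $a^{k_4}$}\iff
\hbox{$b^{-1}$ is joined to $b^{k_2}$.}
\]
Call the map \emph{special} if these conditions hold. A generic homotopy
changes the connectivity of only one colour at a time, so it preserves this
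property.

Hurwitz moves are induced by diffeomorphisms of the holed disc fixing the
outer boundary. The figure eight is aspherical, and the centralisers of
$a$ and $b$ consist of their powers. Hence equivalent words give maps that
agree up to such a diffeomorphism and a homotopy that fixes the outer
boundary and rotates the others. But on carrying out the cancellations that
lead to \eqref{eq!red}, we find that $b^{-1}$ is joined to $b^{k_3+1}$ for
$W$, and to $b^{k_2}$ for $W'$. So only $W'$ is special.
\end{pf}

\section{Combining the panels}\label{s!con}

We prove (c) $\Rightarrow$ (a) for any bound.

\subsection{The algebra of theta functions}

Identify the lattice points of $|T|$ with the nonnegative vectors of $\Z^N$
supported on two consecutive indices. For a class $\beta$ on a pair
$(Y,D)$, set $\wt\beta=\sum(\beta\cdot D_i)e_i$.

\begin{theorem}[Gross, Hacking and Keel]\label{th!GHK}
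A pair $(Y,D)$ determines a commutative associative product with unit
$\vartheta_0$,
\[
\vartheta_p\vartheta_q=\sum_{r,\beta}c_{pq}^{r\beta}\,z^\beta\vartheta_r,
\qquad c_{pq}^{r\beta}\in\Q,
\]
as a formal series in the effective classes $\beta\in\Pic Y$. Every term
satisfies $p+q=r+\wt\beta$ in $\Z^N$.

For any toric model $\pi\colon Y\to\overline Y$ with exceptional curves $E$,
the product is computed by broken lines in the plane of the fan of
$\overline Y$. The bending parameters are the pullbacks of its boundary
curves, and the scattering diagram is the consistent completion of the
incoming rays with functions $\prod_{E\cdot D_i=1}(1+z^{-E}x_i)$.
\end{theorem}

See \cite{GHK1}, Theorem~0.1 and Section~5 for the first paragraph. The
second is Theorem~3.25 there, with the comparison of broken lines that
precedes it. Each bend of a broken line contributes positive degree in the
$z^{-E}$, so the second paragraph has the following consequences.
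\begin{enumerate}
\item[(T1)] Every class that occurs has the form
$\beta=\pi^*\pi_*\beta-\sum n_EE$ with all $n_E\ge0$.
\item[(T2)] The terms with all $n_E=0$ give the toric product of
$\overline Y$.
\item[(T3)] The product is symmetric in the $z^{-E}$ for the curves $E$
meeting a given $D_i$.
\end{enumerate}

\subsection{The monoid $P$}\label{ss!P}

Assume (c), and take a generic pair with toric models
$\pi_j\colon Y\to Y_{\Phi_j}$ as in (L1). Let $\Lambda$ be the quotient of
$\Pic Y$ by the $D_i$ with $i\notin I$, modulo torsion. Then $\wt$ induces
a map $\Lambda\to\M$, and each model gives a decomposition
$\Lambda=\Lambda_{\Phi_j}\oplus\bigoplus\Z E$, where $E$ runs over the
exceptional curves of $\pi_j$. Define
\[
P=\bigcap_j\Bigl(P_{\Phi_j}\oplus\bigoplus\N(-E)\Bigr)\subset\Lambda .
\]
This is the set of lattice points of a strictly convex rational polyhedral
cone. By (T1) it contains the image of every class occurring in
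Theorem~\ref{th!GHK}.

Given $p,q$ and $\lambda\in\Lambda$, at most one term of
$\vartheta_p\vartheta_q$ has $\beta\mapsto\lambda$. Indeed,
$r=p+q-\wt\lambda$ is determined in $\M$, so all the $\beta\cdot D_i$ are
determined. This fixes $\beta$, since the $D_i$ with $i\notin I$ span a
negative definite lattice. We may therefore replace each $\beta$ by its
image in $P$. The result is an $\M$-graded associative product, given by
finite sums modulo each power of the maximal ideal of $\C[[P]]$. The
algebra is free on the $\vartheta_p$, hence flat.

By (T2), the terms in which $\pi_j$ has all $n_E=0$ give the product
\eqref{eq!tor} for $\Phi_j$. Each $\kappa_i$ occurs in this product, for
$p=e_{i-1}+le_i$, $q=e_{i+1}$ and large $l$. As $P$ is saturated, it
contains $P_{\Phi_j}$, which is then the face where all $n_E=0$. The
restriction to this face is $V_{\Phi_j}$; in particular the central fibre
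is $T$. We have constructed a polyptych.

\section{Proof of Theorem~\ref{th!crit}: necessity}\label{s!nec}

Since (a) $\Rightarrow$ (b) is clear, case (i) of the following result
completes the proof of Theorem~\ref{th!crit}. Case (ii) is needed in
Section~\ref{s!aff}.

\begin{prop}\label{p!nec}
Let $\cX$ be a deformation over a domain $R$ containing $\Phi$ and $\Phi'$.
Let $m$ be a bound, and set $R'=R[[P_\Phi\oplus P_{\Phi'}]]$. Assume one of
the following:
\begin{enumerate}
\item[(i)] $m_i\ge2N$ for all $i\in I$;
\item[(ii)] all the data are equivariant for a torus $G$ acting through
$\T$, and no character $e_{i-1}+e_{i+1}-le_i$ of $G$ with $i\in I$ and
$l>m_i$ occurs in the maximal ideal of $R'$.
\end{enumerate}
Then $Y_\Phi(m)$ and $Y_{\Phi'}(m)$ are deformation equivalent.
\end{prop}

We construct a compactification $\Tbar$ that deforms to both pairs. After
a correction by linkage, $\cX$ extends to a deformation of $\Tbar$. This
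places the two pairs on one component of a finite-dimensional deformation
space.

\subsection{The compactified tent}

Consider a side $S$ with generators $e_p,\dots,e_q$. Identify its lattice
with the dual lattice by $u\mapsto\det(u,\cdot)$, so that $S$ is the toric
surface of the cone $\Span{-e_q,e_p}$. Compactify it by the fan with rays
\begin{equation}\label{eq!fan}
-e_q,\quad e_p,\quad e_{p+1},\ \dots,\ e_q,\quad m_qe_q-e_{q-1}.
\end{equation}
All the new cones are nonsingular. The first two rays give the closures of
the axes, and gluing along these gives a proper surface $\Tbar\supset T$,
which need not be projective. At the point at infinity of the axis $q$ it
has the chart
\[
U_q:(uy=0)\subset\Aff^3,\qquad
s=x_q^{-1},\quad u=x_{q-1}x_q^{-m_q},\quad y=x_{q+1}.
\]
The remaining charts are copies of $\Aff^2$.

Give the curves at infinity in \eqref{eq!fan} the labels
$p+1,\dots,q,q+1$, and let $D_i\subset\Tbar$ be the union of the curves
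labelled $i$. Each $D_i$ is Cartier: the only one meeting $U_q$ is
$D_{q+1}:(s=0)$. From now on, a deformation of a compact surface includes a
deformation of each $D_i$. Let $\Theta$ be the sheaf of vector fields
tangent to all the $D_i$.

\begin{lem}\label{l!H2}
We have $H^2(\Theta)=0$ on $\Tbar$, and also on any complete toric surface
with invariant divisors $D_i$.
\end{lem}

\begin{pf}
The dual space is $\Hom(\Theta,\omega)$. Now $H^0(\omega)=0$, because a
section gives on each component a 2-form with log poles along only part of
the toric boundary. So a homomorphism $\Theta\to\omega$ kills the vector
fields of the torus action. These generate $\Theta$ generically, and
$\omega$ is torsion free.
\end{pf}

\subsection{The compactified panels}\label{ss!cp}

Set $k_q=m_q-a_q$. Where $x_q\ne0$, the panel $V_\Phi$ has the equation
$x_{q-1}x_{q+1}=z^{\kappa_q}x_q^{a_q}$. It therefore extends to a
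$\T$-equivariant deformation of $\Tbar$ over $\C[[P_\Phi]]$, given on $U_q$
by
\[
uy=z^{\kappa_q}s^{k_q},\qquad D_{q+1}:(s=0),
\]
and trivial in the monomial coordinates on the other new charts.

Restrict this to an arc $z^\lambda=t^{w(\lambda)}$, where
$w\colon\M\to\Z$ is positive on $P_\Phi\setminus0$. We obtain the
completion of a proper toric family over $\Aff^1$. To see this, take the
polygon
\[
\{\zeta\in\R^2\mid\det(\zeta,v_i)+w(e_i)\ge0\hbox{ for all }i\}.
\]
From the vertex corresponding to the side $S$, draw half-lines in the
directions $v_{p+1},\dots,v_q$ and $v_{q+1}+k_qv_q$. These directions turn
monotonically once around the circle, and we get a polyhedral decomposition
of the plane whose vertices have the stars \eqref{eq!fan}. The associated
toric degeneration has exactly the charts above.

Its fibre $F_\Phi$ over $t\ne0$ is the toric surface with rays $v_i$ and
$v_{q+1}+k_qv_q$. This is the blowup of $Y_\Phi$ in the ideals
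$(y,s^{k_q})$ at the nodes $D_q\cap D_{q+1}$, where $D_q:(y=0)$ and
$D_{q+1}:(s=0)$. Locally we take the strict transform of $D_q$ and the
total transform of $D_{q+1}$. Replacing $s^{k_q}$ by a nearby monic
polynomial with distinct nonzero roots shows that \emph{$Y_\Phi(m)$ is a
small deformation of $F_\Phi$}.

\subsection{Moving a deformation by linkage}\label{ss!link}

For $i\in I$, the open set $x_i\ne0$ of $T$ is the hypersurface
$x_{i-1}x_{i+1}=0$. We use this equation to identify its space $T^1$ of
first order deformations with $\C[x_i^{\pm1}]$. A \emph{small extension} is
a surjection $A'\to A$ of Artin local rings whose kernel $J$ is killed by
the maximal ideal.

\begin{lem}\label{l!link}
For each Artin quotient $A$ of $R'$ and each
$\sigma\in\fm_A[x_1,\dots,x_N]$ there is a deformation $\cX_\sigma$ of $T$
over $A$, compatible with base change, with $\cX_0$ the pullback of $\cX$.
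For a small extension with kernel $J$, adding $x_i\psi(x_i)$ to $\sigma$,
where $i\in I$ and $\psi\in J[x_i]$, changes the lifting by
$\pm x_i^{2N-6}\psi(x_i)$ on the $i$th punctured axis, and by zero on the
others.
\end{lem}

\begin{pf}
For $i\in I$, choose elements $f^i_1,\dots,f^i_{N-2}$ of the ideal
$\sI_T$ as follows. The last is $x_{i-1}x_{i+1}$. The others correspond to
the indices $j\ne i,i\pm1$. If $e_i,e_j$ lie on a common side, take $x_ix_j$
minus its expression as a monomial in the generators strictly between
them; otherwise take $x_ix_j$. These generate $\sI_T$ where $x_i\ne0$.

Set $g_l=\sum_{i\in I}x_if^i_l$. After adding general elements of
$\sI_T^2$, we may assume that $g_1,\dots,g_{N-2}$ is a regular sequence,
defining a complete intersection $Z\supset T$. Where $x_i\ne0$ we have
$g=\Gamma f^i$ for a matrix $\Gamma$ that restricts to $x_i$ times the
identity on the axis. In particular $Z=T$ near each punctured axis.

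The tent is Gorenstein, and $\omega_T$ has a basis $\Omega$ that restricts
to the standard logarithmic 2-form on each side (the proof of \cite{BR1},
Lemma~2.3 applies for any $n$). Hence the residual scheme $T'$ of $T$ in
$Z$ is Cohen--Macaulay, with residual $T$ \cite{PSz}. Its ideal is $(g,h)$,
where
\[
\Omega=h\cdot\Res\frac{dx_1\wedge\dots\wedge dx_N}{g_1\cdots g_{N-2}}.
\]
The Jacobian matrix of $f^i_1,\dots,f^i_{N-3}$ in the variables $x_j$,
$j\ne i,i\pm1$, is triangular with diagonal entries $x_i$. So the residue
formed with $f^i$ in place of $g$ is $\pm x_i^{4-N}\Omega$. On the $i$th
axis this gives
\[
h=\pm x_i^{N-4}\det\Gamma=\pm x_i^{2N-6}.
\]

Linkage preserves flatness over $A$ and commutes with base change. Indeed,
the ideal of the residual of $T$ is $\Hom_Z(\Oh_T,\Oh_Z)$, and
$\Ext^1_Z(\Oh_T,\Oh_Z)=0$; the same holds for $T'$. Embed $\cX$ in $\Aff^N$,
lift $g$ to $\widetilde g$ in its ideal, let $\cX'$ be the residual, and
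lift $h$ to $\widetilde h$ in the ideal of $\cX'$. Define $\cX_\sigma$ to
be the residual of $\cX'$ in the complete intersection
\[
\widetilde g_1=\dots=\widetilde g_{N-3}
=\widetilde g_{N-2}+\sigma\widetilde h=0 .
\]
For $\sigma=0$ this is a closed subscheme of $\cX$ that is flat with the
same fibre, so equals $\cX$. Near the punctured axes, $\cX_\sigma$ is the
complete intersection itself. Changing its last equation by $x_i\psi h$
changes $f^i_{N-2}$ by $\psi h$ on the $i$th axis. It has no effect on the
other axes, where $x_i=0$.
\end{pf}

\subsection{Proof of Proposition~\ref{p!nec}}

The ring $R'$ is a domain, and it surjects onto
$R_0=\C[[P_\Phi]]\times_\C\C[[P_{\Phi'}]]$, extending the two given
homomorphisms from $R$. Over $R_0$ the deformation $\cX$ is the union of
the two panels, so it extends to $\Tbar$ by \ref{ss!cp}.

\step1 \emph{This deformation of $\Tbar$ lifts from $R_0$ to $R'$.}

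We lift it together with a polynomial $\sigma$ and an identification of its
restriction to $T$ with $\cX_\sigma$, starting from $\sigma=0$ over $R_0$.
Let $\fm$ now be the maximal ideal of $R'$. The maps
\[
R'/\fm^{k+1}\to R'/\fm^k\times_{R_0/\fm^kR_0}R_0/\fm^{k+1}R_0
\]
are small extensions, and our data glue over fibre products. So it is
enough to lift through a small extension $A'\to A$ of quotients of $R'$,
with kernel $J$.

On $T$, any lifting of $\sigma$ gives a lifting. On $U_q$ we have a
hypersurface and a coordinate hyperplane section, which also lift. On
$T\cap U_q$ the two liftings differ by an element of
$J\otimes\C[x_q^{\pm1}]$. Since $x_{q-1}x_{q+1}=x_q^{m_q}uy$, adding
elements of $J[s]$ to the equation of $U_q$ removes all its terms of degree
$\le m_q$. In case (i), Lemma~\ref{l!link} removes the remaining terms, one
axis at a time. In case (ii), keep $\sigma=0$ and make all choices
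$G$-equivariantly. The coefficient of $x_q^l$ then has weight
$e_{q-1}+e_{q+1}-le_q$, so it vanishes for $l>m_q$.

On all other charts and overlaps the surface is smooth and the divisors
have normal crossings, so liftings exist and are unique up to isomorphism.
The local liftings are now isomorphic on overlaps. The obstruction to gluing
them lies in $J\otimes H^2(\Theta)$, which is zero by Lemma~\ref{l!H2}.

\step2 \emph{The two pairs lie in one connected family.}

Let $K$ be the base of a versal analytic deformation of $\Tbar$ with its
divisors, obtained from Grauert's theorem \cite{Gr} and the relative Douady
space. After shrinking $K$, the family is versal at each of its points
\cite{Fl}. The formal deformation of Step~1 is induced by a map
$\widehat\Oh_{K,0}\to R'$. Since $R'$ is a domain, and completion preserves
irreducibility of analytic germs, this map factors through an irreducible
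component $K_0$ of $K$.

The toric family of \ref{ss!cp} is thus formally induced by an arc in
$K_0$. Apply Artin approximation \cite{Ar} to the analytic space of
isomorphisms between its fibres and those over $K_0$. It shows that $F_\Phi$
is the fibre at points $z\in K_0$ arbitrarily close to $0$.

Deformations of $F_\Phi$ are unobstructed: its singularities are isolated
hypersurface points with $D_i$ a coordinate hyperplane section, and
$H^2(\Theta)=0$. Therefore $K$ is smooth at $z$, and equals $K_0$ near $z$.
By versality and \ref{ss!cp}, $Y_\Phi(m)$ occurs as a fibre over $K_0$. The
same holds for $Y_{\Phi'}(m)$.

The locus in $K_0$ where the surface and all the $D_i$ are smooth is the
complement of a proper analytic subset, and so is connected. This gives the
required deformation equivalence. \hfill Q.E.D.

\section{Proof of Theorem~\ref{th!aff}: affine varieties}\label{s!aff}

\subsection{Graded polyptychs}\label{ss!gr}

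In part (1), $m$ is a bound because $w(\kappa_i)>0$. For $l>m_i$ the
character $e_{i-1}+e_{i+1}-le_i$ has degree $\le0$. So necessity follows
from Propositions~\ref{p!nec}(ii) and~\ref{p!cd}.

Conversely, take $Y$ as in \ref{ss!P} and set $H=\sum w(e_i)D_i$. Then
$H\cdot\beta=w(\wt\beta)$. In particular $H\cdot D_i$ is zero for
$i\notin I$ and positive for $i\in I$, so $H^2>0$. An irreducible curve
disjoint from $D$ would be a $-2$-curve by the index theorem and
adjunction, and $Y$ has none. Hence $H$ descends to an ample class on the
contraction of the $D_i$ with $i\notin I$. Its cone of curves therefore lies
in a rational polyhedral cone in $\Lambda_\R$ on which $H$ is strictly
positive. Intersect $P$ with this cone; the argument of \ref{ss!P} is
unchanged.

Now each product $\vartheta_p\vartheta_q$ is a finite sum, and
$\bigoplus\C[P]\vartheta_p$ is a positively graded algebra with
finite-dimensional pieces. Filter it by $\sum n_E$ for the model $\pi_1$. By
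(T2), the associated graded ring is the toric ring of the cone
$|T|+\R_{\ge0}P$ in the lattice $\M\oplus\bigoplus\Z E$. This is a finitely
generated normal domain, hence so is our algebra.

\subsection{Diptych 6-folds}

Number the bottom axes $1,2$ and the top axes $3,4$. On a toric surface
with four boundary curves, opposite curves have squares of opposite signs.
So for a diptych $d_1,d_2>0>d_3,d_4$, and in the notation of
\eqref{eq!rel},
\[
W_\Phi(m)=\wX,\qquad W_{\Phi'}(m)\sim\wY .
\]
Lemma~\ref{l!des} gives the last assertion of part (2), after exchanging
the ends if necessary.

The negative curves span the Mori cones. Thus the cone of $P_\Phi$ is
spanned by $A=\kappa_3$, $B=\kappa_4$, and that of $P_{\Phi'}$ by
$L=\kappa'_1$, $M=\kappa'_2$. The map $\varphi$ kills $A,B$ and takes $L,M$
to $-d_1v_1,-d_2v_2$, and symmetrically for $\varphi'$. Hence $A,B,L,M$ is a
basis of $\M_\Q$, and spans the cone
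\begin{equation}\label{eq!C}
C=\{\lambda\mid-\varphi(\lambda)\in\Span{v_1,v_2},\
-\varphi'(\lambda)\in\Span{v'_3,v'_4}\}.
\end{equation}

\paragraph{Necessity}
For $l>0$ we have $-\varphi'(L-le_1)=lv'_1$, so $L-le_1\notin C$. The other
axes are similar, and Proposition~\ref{p!nec}(ii) applies with $G=\T$.

\paragraph{Sufficiency}
If $r\in|T|$ and $-r\in C$, then by \eqref{eq!C} $r$ lies on both ends of
the tent, so $r=0$. Thus the convex cone $|T|+C$ is strictly convex. Choose
$w$ positive on it. The argument of \ref{ss!gr} applies to the present
bound $m$, and makes all the products $\vartheta_p\vartheta_q$ finite sums.

For a class $\lambda$ occurring in such a product, the first model gives
$-\varphi(\wt\lambda)=\sum n_Ev_{i(E)}$, where $E$ meets $D_{i(E)}$ and
$i(E)\in\{1,2\}$. The second model gives the corresponding formula at the
top. Hence $\wt\lambda\in C$. Moreover, $\wt\lambda$ lies in the face
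$\Span{A,B}$, respectively $\Span{L,M}$, exactly when all the $n_E$ of the
first, respectively second, model vanish.

Using the first model, define a character $\chi\colon\Lambda\to\C^\times$
that is trivial on $\Lambda_\Phi$ and satisfies
\[
\prod_{E\cdot D_i=1}\bigl(1+\chi(-E)x\bigr)=1+x^{d_i}\qquad(i=1,2).
\]
Then $\chi(D_1)=\chi(D_2)=1$. Substitute
$z^\lambda\mapsto\chi(\lambda)z^{\wt\lambda}$ in the structure constants.
The elementary symmetric functions of the $z^{-E}$ at $D_1$ become zero,
except for the last, which becomes $z^{L-\kappa_1}$; similarly at $D_2$. By
(T3), all surviving exponents lie in
\[
C\cap(\Lambda_\Phi\oplus\Z L\oplus\Z M)
=P_\Phi\oplus\N L\oplus\N M\subset P_\Phi\oplus P_{\Phi'} .
\]
We thus obtain a free algebra over $\C[P_\Phi\oplus P_{\Phi'}]$.

Over the first factor it is $V_\Phi$, by (T2). Over the second, each
product has just one term, the toric term for $\Phi'$ multiplied by
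$\chi(\lambda)$. This term survives, so $\lambda\in\Lambda_{\Phi'}$ is an
integral combination of $D_1,D_2$, and $\chi(\lambda)=1$. Hence the
restriction is $V_{\Phi'}$. Filtering by degree in $P_{\Phi'}$ shows, as in
\ref{ss!gr}, that the total space is a normal affine 6-fold. This completes
the proof of Theorem~\ref{th!aff}.

\section{Final remarks}

The obstruction in Theorem~\ref{th!main}(2) needs singular sides. If every
side is a plane then any finite set of panels extends, by induction on $N$
from $N=4$. Indeed, for $N\ge5$ every fan has a tag 1. Two fans with tag 1
in the same place satisfy (c) for some bound, by induction after contracting
that curve. These classes are linked because for each $i$ some fan has
$a_i=a_{i+1}=1$.

Hacking's observation that diptych varieties are related to \cite{GHK1} is
recorded at the end of \cite{BR1}, and Hacking, Tevelev and Urz\'ua
\cite{HTU} treat Mori's division algorithm by rank 2 cluster algebras. In
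Section~\ref{s!con}, the algebra and its degeneration along one toric model
are taken from \cite{GHK1}; we add the choice of a base on which all the
models appear together.

A tent is a degenerate cusp, and Stevens \cite{St} proved that these are
smoothable. For an isolated cusp, Looijenga \cite{Lo} attaches a pair to a
smoothing by compactifying with an Inoue surface. Engel and Friedman
\cite{EF} and Park and Shin \cite{PS} study the resulting map on smoothing
components. Our $\Tbar$ follows Looijenga's idea. The new difficulty is that
$T^1$ is infinite-dimensional and the tent does not determine the cycle $D$.
The use of linkage to compare deformations goes back to Buchweitz
\cite{Bu}. The arcs in \ref{ss!five} adapt Blank's method for counting
immersed discs, as applied to Milnor's curve bounding two discs \cite{Po};
see also Orevkov \cite{Or} on Hurwitz classes of 3-braids.

Theorem~\ref{th!aff}(1) decides algebraicity only in the presence of a
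positive grading. We do not know whether the panels of \ref{ss!ex} lie in
an ungraded family of finite type with irreducible base.

\begin{thebibliography}{GHK2}
\bibitem[Ar]{Ar} M. Artin, On the solutions of analytic equations, Invent.
Math. 5 (1968).
\bibitem[Au]{Au} D. Auroux, Factorizations in $\SL(2,\Z)$ and simple
examples of inequivalent Stein fillings, arXiv:1311.0847.
\bibitem[BR1]{BR1} G. Brown and M. Reid, Diptych varieties. I, Proc. London
Math. Soc. 107 (2013).
\bibitem[BR2]{BR2} G. Brown and M. Reid, Diptych varieties. II: Apolar
varieties, arXiv:1208.5858.
\bibitem[Bu]{Bu} R.-O. Buchweitz, Contributions \`a la th\'eorie des
singularit\'es, thesis, Paris VII, 1981.
\bibitem[EF]{EF} P. Engel and R. Friedman, Smoothings and rational double
point adjacencies for cusp singularities, arXiv:1609.08031.
\bibitem[Fl]{Fl} H. Flenner, Ein Kriterium f\"ur die Offenheit der
Versalit\"at, Math. Z. 178 (1981).
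\bibitem[Fr]{Fr} R. Friedman, On the geometry of anticanonical pairs,
arXiv:1502.02560.
\bibitem[Gr]{Gr} H. Grauert, Der Satz von Kuranishi f\"ur kompakte komplexe
R\"aume, Invent. Math. 25 (1974).
\bibitem[GHK1]{GHK1} M. Gross, P. Hacking and S. Keel, Mirror symmetry for
log Calabi--Yau surfaces I, Publ. Math. IH\'ES 122 (2015).
\bibitem[GHK2]{GHK2} M. Gross, P. Hacking and S. Keel, Moduli of surfaces
with an anti-canonical cycle, Compos. Math. 151 (2015).
\bibitem[HK]{HK} P. Hacking and A. Keating, Homological mirror symmetry for
log Calabi--Yau surfaces, with an appendix by W. Lutz, Geom. Topol. 26
(2022).
\bibitem[HTU]{HTU} P. Hacking, J. Tevelev and G. Urz\'ua, Flipping surfaces,
J. Algebraic Geom. 26 (2017).
\bibitem[Lo]{Lo} E. Looijenga, Rational surfaces with an anticanonical
cycle, Ann. of Math. 114 (1981).
\bibitem[Or]{Or} S. Orevkov, On the Hurwitz action on quasipositive
factorizations of 3-braids, Dokl. Math. 91 (2015).
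\bibitem[PS]{PS} H. Park and D. Shin, Smoothing components of cusp
singularities, arXiv:2612.21392.
\bibitem[PSz]{PSz} C. Peskine and L. Szpiro, Liaison des vari\'et\'es
alg\'ebriques I, Invent. Math. 26 (1974).
\bibitem[Po]{Po} V. Po\'enaru, Extension des immersions en codimension 1
(d'apr\`es Samuel Blank), S\'eminaire Bourbaki 342 (1968).
\bibitem[St]{St} J. Stevens, Degenerations of elliptic curves and equations
for cusp singularities, Math. Ann. 311 (1998).
\bibitem[Sy]{Sy} M. Symington, Four dimensions from two in symplectic
topology, Proc. Sympos. Pure Math. 71 (2003).
\end{thebibliography}

\end{document}
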